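\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\newcommand{\defeq}{\coloneqq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rank}{\textnormal{\textsc{Rank}}}
\newcommand{\Unrank}{\textnormal{\textsc{Unrank}}}
\newcommand{\Update}{\textnormal{\textsc{Update}}}
\newcommand{\Sample}{\textnormal{\textsc{Sample}}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\seg}[2]{\framebox[\dimexpr 7pt*#1\relax]{\strut\small #2}}

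\title{Dynamic Random Sampling at the Entropy Bound in Constant Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an exact sampler for a distribution whose $N$ weights change
arbitrarily between samples. On a $w$-bit word RAM, an update takes $O(1)$
worst-case time and a sample takes $O(1)$ expected time. Generating
$n\le 2^w$ outputs with distributions $p_1,\dots,p_n$ consumes at most
$\E[H(p_1)+\dots+H(p_n)]+O(w)$ fair coin flips in expectation, so the whole
run wastes a constant number of machine words. The weights may be real
numbers given by rational approximations. Inverting the sampler yields an
adaptive entropy coder with constant time per symbol and per update, and
$O(w)$ bits of total redundancy. Earlier methods for both problems spend
$\Omega(\log N)$ time per operation or waste far more bits.

The logarithmic cost comes from maintaining cumulative weights, for which it
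is unavoidable. We show that it disappears when no order is prescribed. An
exact bijection between the units of weight and an initial segment of the
integers can be updated, evaluated, and inverted deterministically in $O(1)$
worst-case time.
\end{abstract}

\section{Introduction}

Many simulations draw repeatedly from one large distribution and modify a few
of its weights after each draw. Kinetic Monte Carlo, preferential attachment,
and weighted sampling without replacement all have this form. In
\emph{dynamic random sampling}, an algorithm holds nonnegative weights
$\alpha_0,\dots,\alpha_{N-1}$, has access to fair coin flips, and serves two
kinds of request.
\begin{quote}
$\Update(i,\alpha)$: set $\alpha_i\gets\alpha$.\\
$\Sample()$: return $i$ with probability exactly $\alpha_i/\sum_{i'}\alpha_{i'}$.
\end{quote}
Requests may depend on earlier outputs and on outside randomness that is
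independent of the coin flips. Each output must have the stated law
conditioned on all earlier requests and outputs.

\paragraph{Entropy Cost.}
Let $p_t$ be the target distribution of the $t$-th sample, and let $T_n$ count
the flips used for the first $n$ samples. As in Draper, Harris, and
Saad~\cite{DHS}, the \emph{entropy loss} is
\begin{equation}
L_n\defeq\E\Bigl[T_n-\sum_{t=1}^n H(p_t)\Bigr]\ge 0,
\end{equation}
where $H$ is the Shannon entropy. Time and entropy have so far been optimized
separately. The samplers of \cite{HMM,MVN} take constant expected time, but
they are built on rejection and their loss grows linearly with $n$. The
samplers of \cite{KY,HH,DS,DHS} have constant or logarithmic loss, but they
need each target to be supplied in full, in preprocessed form, or through its
cumulative distribution function (CDF).

\paragraph{The Partial-Sums Barrier.}
Providing the CDF of a changing weight vector is the partial-sums problem. A
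Fenwick tree~\cite{Fenwick} solves it in $O(\log N)$ time per operation.
P\u{a}tra\c{s}cu and Demaine~\cite{PD} proved that $\Omega(\log N)$ is
necessary for word-sized updates, even with amortization and randomization.
The same cost arises in data compression, where an adaptive arithmetic coder
needs a cumulative frequency for every symbol it processes.

\paragraph{Key Idea: Partial Sums Without an Order.}
Write $[k]\defeq\{0,\dots,k-1\}$. A \emph{layout} for nonnegative integer
weights $(a_i)$ with total $S$ is a bijection
\begin{equation}
\Rank:\{(i,j): j\in[a_i]\}\longrightarrow[S].
\end{equation}
We call $j$ an \emph{offset} of item $i$, call $\Rank(i,j)$ its
\emph{address}, and write $\Unrank$ for the inverse map. Unranking a uniform
address gives an item $i$ with the correct law and an offset that is uniform
on $[a_i]$. The offset holds all the randomness that the output did not use,
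so it can be recycled.

The CDF gives one particular layout, $\Rank(i,j)=a_0+\dots+a_{i-1}+j$. Any
other layout serves a sampler or a coder equally well, even one that splits
items into pieces and changes almost every address at every update. We show
that with this freedom all operations take constant time.

\paragraph{Overview of the Data Structure.}
Suppose first that the weights are close to each other. We cut each item into
a \emph{cell} of a standard length $u$ and a \emph{tail} of irregular length
$r$. Cells are interchangeable, so they are easy to manage. Tails go into an
append-only \emph{journal}, whose prefix sums never change. Deleting an item
leaves a hole of length $r$ in the journal. We respond by \emph{appending} a
second hole, of length $u-r$. Together the two holes form a standard cell,
which any surviving item can use (Figure~\ref{fig:demo}).

\begin{figure}[ht]
\centering
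\setlength{\fboxsep}{1pt}
\begin{tabular}{ll}
\textbf{Before} &
\seg{5}{A:5}\seg{7}{B:7}\seg{4}{C:4}\seg{12}{A:12}\seg{12}{B:12}\seg{12}{C:12}\\[6pt]
\textbf{After} &
\seg{5}{A:5}\seg{7}{\textbf{A:7}}\seg{4}{C:4}\seg{5}{\textbf{A:5}}\seg{12}{C:12}
\end{tabular}
\caption{Deleting B from items A, B, C of weights $17,19,16$, with $u=12$.
The old tail of B and a new slot of length $5$ (both in bold) become the cell
of A.}
\label{fig:demo}
\end{figure}

Grouping similar weights reduces the general problem to $O(w)$ items of widely
different sizes. For these we write the weights in base $\Theta(w)$ and keep
one journal per digit position. After padding, all digits are nearly equal.
The journals then have identical combinatorial states, and one addition
advances many of them at once. The padding is filled with addresses borrowed
from the heaviest items, so no address is wasted.

\subsection{Main Results}

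Throughout, $w\ge4$ is the word size and $N\le 2^w$. Our central result is a
data structure.

\begin{theorem}[Unordered partial sums]
\label{thm:layout}
There is a deterministic word RAM data structure that maintains a layout for
$N$ integer weights in $[2^w]$ under arbitrary updates. Each of $\Update$,
$\Rank$, and $\Unrank$ takes $O(1)$ time in the worst case, and the two
queries do not modify the structure. It occupies $O(N+w^2)$ words and is
initialized in $O(N+w^2)$ time.
\end{theorem}

The constants are independent of both $N$ and $w$. If a uniform integer in
$[S]$ is available at unit cost, as in \cite{MVN,MN}, one call to $\Unrank$ is
already a rejection-free dynamic sampler with worst-case constant time. With
fair coins we obtain the following.

\begin{theorem}[Sampling]
\label{thm:sampling}
There is an exact dynamic sampler for $N$ real weights in
$\{0\}\cup[1,2^w)$, given by polynomial-time approximation oracles, such that
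\begin{itemize}
\item the entropy loss satisfies $L_n\le 4w+2+O(wn2^{-w})$ for all $n$, so
$L_n=O(w)$ for $n\le 2^w$;
\item an update takes at most one oracle call and $O(1)$ further time in the
worst case;
\item a sample takes $O(1)$ expected time, and with probability at least
$1-5\cdot2^{-w}$ it finishes within a fixed number of steps and makes no
oracle call;
\item the persistent space, apart from the oracles, is $O(N+w^2)$ words, of
which $O(1)$ hold recycled randomness.
\end{itemize}
\end{theorem}

When $N$ and the weights are polynomial in $n$, we may take $w=O(\log n)$, and
the loss is $O(\log n)$. The sampling time cannot be bounded in the worst
case, since a bounded number of flips produces only dyadic probabilities.

An \emph{adaptive model} is a deterministic rule that, after seeing
$x_1,\dots,x_{t-1}\in[N]$, updates any number of integer weights in $[2^w]$.
The normalized weights form its prediction $p_t$ for $x_t$.

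\begin{theorem}[Coding]
\label{thm:coding}
For every adaptive model and every $n\le2^w$ there is a prefix-free code in
which each message $x_1,\dots,x_n$ of positive probability has length at most
\begin{equation}
\sum_{t=1}^n\lg\frac1{p_t(x_t)}+3w+3 .
\end{equation}
After initialization, and apart from running the model, the encoder and the
decoder deterministically spend $O(1)$ time per symbol and per update. The
decoder is online and its time bound is worst-case. The encoder makes two
passes and stores $O(1)$ words per symbol and per update.
\end{theorem}

Table~\ref{tab:compare} compares Theorem~\ref{thm:sampling} with earlier
samplers. To our knowledge, no earlier exact sampler or entropy coder supports
arbitrary updates in $o(\log N)$ time per operation with $O(w)$ total loss.

\begin{table}[ht]
\centering
\caption{Exact dynamic sampling from fair coins, for integer weights,
$w=\Theta(\log N)$, and $n\le2^w$ samples. Sampling times are in expectation.}
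\label{tab:compare}
\medskip
\begin{tabular}{|llll|}
\hline
\textbf{Method} & \textbf{Update} & \textbf{Sample} & \textbf{Loss $L_n$}\\
\hline\hline
Rejection \cite{HMM,MVN} & $O(1)$ & $O(1)$ & $\Omega(n)$\\
Interval method \cite{HH} with a Fenwick tree & $O(\log N)$ & grows with $n$ & $O(1)$\\
Recycling \cite{DS} with a Fenwick tree & $O(\log N)$ & $O(\log N)$ & $O(\log N)$\\
Recycling \cite{DS} with an alias table & $O(N)$ & $O(1)$ & $O(\log N)$\\
\hline
Theorem~\ref{thm:sampling} & $O(1)$ & $O(1)$ & $O(\log N)$\\
\hline
\end{tabular}
\end{table}

\section{Related Work}

\paragraph{Draper, Harris, and Saad~\cite{DHS}} achieve loss $O(\log n)$ with
$O(\log n)$ bits of state for targets given by real-valued CDF oracles. They
build on the randomness recycling of Draper and Saad~\cite{DS}, who treat
rational targets and static structures such as Walker's alias
table~\cite{Walker}. The uniform state $(Z,M)$ in Section~\ref{sec:sampling}
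and the recycling of offsets are taken from these works. Our contribution is
the dynamic structure that replaces the CDF. The result of \cite{DHS} also
covers infinite supports and has no dependence on a word size, whereas we
treat $N$ explicitly maintained weights.

\paragraph{Hagerup, Mehlhorn, and Munro~\cite{HMM}} and \textbf{Matias,
Vitter, and Ni~\cite{MVN}} obtain constant expected sampling time by grouping
weights of similar magnitude, grouping the groups in turn, and using rejection
inside each group. Section~\ref{sec:reduce} uses their grouping. Hafner and
Meligrana~\cite{HM} give an exact implementation for floating-point weights;
like them, we confine rounding corrections to rare boundary points. Menuhin
and Naor~\cite{MN} note that the classical structures do not reach worst-case
constant time, and they reach it for a restricted family of distributions.

\paragraph{Adaptive Coding.}
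Fenwick~\cite{Fenwick} maintains cumulative frequencies in $O(\log N)$ time.
Moffat~\cite{Moffat} makes the time proportional to the number of output bits
when the alphabet is kept sorted by frequency. Gagie and Nekrich~\cite{GN}
give constant-time adaptive prefix coding for symbol counts, at a cost of
about one extra bit per symbol. Grouping letters of similar
probability~\cite{RAE} also trades redundancy for speed. Our encoder runs the
decoder backward, as in Duda's asymmetric numeral systems~\cite{Duda}, which
likewise allow the addresses of a symbol to be scattered.

\paragraph{Data Structures.}
Ordered partial sums take constant time for very few items under small
updates~\cite{RRR,PD}. Memory reallocation~\cite{Jin} also arranges items in
an address space, but it keeps them contiguous and charges for the volume
moved. We use three standard tools: guide tables~\cite{CA}, incremental global
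rebuilding~\cite{Overmars}, and parallel comparison within a word~\cite{FW}.

\section{Computational Model}

\paragraph{Word RAM Arithmetic.}
We write $\lg$ for the base-two logarithm. Memory access, addition,
subtraction, multiplication, division, shifts, and bitwise operations on
$w$-bit words take unit time. Hence the same operations on $O(w)$-bit integers
take $O(1)$ time. So does $x\mapsto\floor{\lg x}$, by Fredman and
Willard~\cite{FW}. Masks and other constants that depend only on $w$ are
computed during initialization. The entropy source delivers any requested
number $k\le w$ of flips in unit time, and all $k$ count toward $T_n$.

\paragraph{Representing Real Weights.}
A positive weight $\alpha$ is given by an oracle $\phi$ such that $2^k\phi(k)$
is an integer and $|\alpha-\phi(k)|<2^{-k}$. The running time of every oracle
is bounded by one fixed polynomial in $k$, for $k\ge w$. Zero weights are
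given explicitly, and samples are requested only when some weight is positive.
For integer weights the oracle is trivial.

\paragraph{Combining Layouts.}
We call a maintained layout \emph{fast} if updates, $\Rank$, and $\Unrank$
take $O(1)$ worst-case time and queries are read-only. Every structure also
keeps its weights and their total.

\begin{observation}
\label{obs:closure}
The following constructions preserve fast layouts.
\begin{enumerate}
\item \emph{Scaling.} A layout for $(a_i)$ gives one for $(ca_i)$, namely
$(i,j)\mapsto c\,\Rank(i,\floor{j/c})+(j\bmod c)$.
\item \emph{Sums.} Layouts for $(a_i)$ and $(a_i')$ give one for $(a_i+a_i')$.
Send the first $a_i$ offsets of item $i$ to the first layout and the rest to
the second, and concatenate the two address ranges.
\item \emph{Grouping.} Suppose the items are partitioned into groups, each
group has a layout, and the groups, weighted by their totals, have a layout.
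Treating an address within a group as an offset of that group gives a layout
for all items. An update that moves an item between groups changes at most two
totals.
\end{enumerate}
\end{observation}

\begin{proposition}
\label{prop:packed}
If $m(b+\lg m+1)=O(w)$, then $m$ weights in $[2^b]$ have a fast layout that
occupies $O(1)$ words.
\end{proposition}

\begin{proof}
This is standard word packing; see Appendix~\ref{app:packed}.
\end{proof}

\section{Layouts for Similar Weights}
\label{sec:similar}

Fix $O(w)$-bit integers $v\ge\delta\ge1$. In this section items are inserted
and deleted, and every weight satisfies
\begin{equation}
3v+\delta\le a_i<3v+2\delta .
\label{eq:range}
\end{equation}
A change of weight is a deletion followed by an insertion. Define the cell
length $u\defeq2v+\delta$ and the tail length $r_i\defeq a_i-u$. Then
\begin{equation}
v\le r_i\le v+\delta
\qquad\text{and}\qquad
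v\le u-r_i\le v+\delta .
\label{eq:slots}
\end{equation}

Let $g$ be the current number of items. The \emph{roster} is an array that
lists them in positions $0,\dots,g-1$, and each item records its position. The
\emph{journal} is an array of boundaries $0=s_0<s_1<\dots<s_\ell$. Its
\emph{slot} $\sigma\in[\ell]$ is the address interval
$[s_\sigma,s_{\sigma+1})$. Appending a slot of length $x$ sets
$s_{\ell+1}\gets s_\ell+x$ and increments $\ell$. Every slot is either the
\emph{tail slot} of a current item or one of the two slots of a \emph{pair}.
The pairs are numbered $0,\dots,d-1$. We keep pointers in both directions
between slots and their items or pairs. Algorithm~\ref{alg:journal} gives the
updates.

\begin{algorithm}[ht]
\caption{Updating the roster and the journal.}
\label{alg:journal}
\begin{algorithmic}[1]
\Procedure{Insert}{$i,a_i$}
\State Append $i$ to the roster
\State Append a slot of length $r_i$ and make it the tail slot of $i$
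\EndProcedure
\Procedure{Delete}{$i$}
\State Move the last roster entry to the position of $i$ and shorten the roster
\State Append a slot of length $u-r_i$
\State Make the tail slot of $i$ and the new slot into pair $d$, and set $d\gets d+1$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proposition}
\label{prop:tiling}
If $d\le g$, the roster and the journal determine a layout. $\Rank$ takes
$O(1)$ time, and $\Unrank$ takes $O(1)$ time plus at most one search for the
slot containing a given address.
\end{proposition}

\begin{proof}
Each pair has total length $u$, so $s_\ell=\sum_i r_i+du$, where the sum is
over current items. For $p\in[d]$, let \emph{cell} $p$ consist of the $u$
addresses of pair $p$ in increasing order. For $d\le p<g$, let cell $p$ be the
interval of length $u$ that starts at $s_\ell+(p-d)u$. Because $d\le g$, the
$g$ tail slots and the $g$ cells partition the addresses below
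\[
s_\ell+(g-d)u=\sum_i(r_i+u)=S .
\]
If item $i$ has roster position $p$, map its first $r_i$ offsets in order to
its tail slot and its other $u$ offsets in order to cell $p$. This is a
layout, and evaluating it reads $O(1)$ pointers and boundaries.

To invert it at $z\ge s_\ell$, note that $z$ lies in cell
$d+\floor{(z-s_\ell)/u}$. For $z<s_\ell$, the slot containing $z$ names either
an item or a cell. The roster gives the owner of a cell, and the offset
follows from $O(1)$ boundaries.
\end{proof}

\subsection{Rebuilding the Journal}

To keep $d\le g$, we build a \emph{standby} journal while the \emph{active}
journal answers queries. The two share the roster. Every insertion or deletion
ends with three steps.
\begin{enumerate}
\item If there is no standby journal, create an empty one and declare all
current items \emph{waiting}.
\item Take eight waiting items, or all of them if fewer remain, and append
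their tail slots to the standby journal. These items stop waiting.
\item If no item is waiting, discard the active journal and promote the
standby journal to be active.
\end{enumerate}
While a standby journal exists, the journal steps of
Algorithm~\ref{alg:journal} are applied to both journals. The exception is the
deletion of a waiting item, which is recorded only in the active journal.

All of this takes $O(1)$ time. Waiting and non-waiting items are kept in two
doubly linked lists, which exchange roles in Step~1. Journals are numbered
consecutively. Each item has one tail pointer for each parity and records the
parity of the newest journal containing it, which tells whether it is waiting.

\begin{lemma}
\label{lem:rebuild}
After every operation the active journal satisfies $d\le g$, and each journal
has $O(g+1)$ slots. If there are never more than $m\ge1$ items, then no
journal ever has more than $3m$ slots.
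\end{lemma}

\begin{proof}
A journal created with $h$ waiting items is promoted after at most
$\max\{0,\ceil{h/8}-1\}\le\max\{0,(h-1)/8\}$ further operations. Consider a
journal created in operation $0$, with $g_0$ items present. It is promoted in
an operation $\tau_0\le g_0/8$. Its successor is created in operation
$\tau_0+1$, with at most $g_0+\tau_0+1$ items. The successor is therefore
promoted in operation $\tau_0+1+\tau_1$ for some $\tau_1\le(g_0+\tau_0)/8$.

So our journal exists after operation $\tau$ only if
$\tau\le\tau_0+\tau_1\le g_0/2$. Each operation after its creation adds at
most one pair and removes at most one item. Hence
\[
d\le\tau\le g_0-\tau\le g ,
\]
and also $g_0\le2g$. The journal receives at most $g_0$ slots from Step~2 and
at most one more from each later operation, including the one that discards
it. This is at most $3g_0/2+1$ slots, which gives both size bounds.
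\end{proof}

\subsection{Finding a Slot}

We use two search methods. The first always applies. The second needs no extra
data, which will matter in Section~\ref{sec:low}.

\begin{lemma}
\label{lem:search}
The slot containing an address $z<s_\ell$ can be found in $O(1)$ time
\begin{enumerate}
\item[(a)] with a table of $O(\ell)$ entries that is maintained in $O(1)$ time
per append; or
\item[(b)] from the boundaries alone, provided that $\ell\delta\le v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:slots}, every slot has length between $v$ and $v+\delta\le2v$.

For (a), record the slot containing each multiple of $v$ below $s_\ell$. An
append adds at most two entries. The address $z$ lies in the slot recorded for
$v\floor{z/v}$ or in the next one.

For (b), we have $\sigma v\le s_\sigma\le\sigma(v+\delta)\le(\sigma+1)v$ for
all $\sigma\le\ell$. If $z$ lies in slot $\sigma$, then
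$\sigma v\le z<(\sigma+2)v$. So $\sigma$ is $\floor{z/v}$ or $\floor{z/v}-1$.
\end{proof}

Proposition~\ref{prop:tiling}, Lemma~\ref{lem:rebuild}, and
Lemma~\ref{lem:search}(a) together give the following.

\begin{proposition}
\label{prop:similar}
Weights satisfying \eqref{eq:range} have a fast layout under insertions and
deletions. It uses $O(1)$ words per item and $O(1)$ arrays of length $O(g+1)$.
\end{proposition}

\section{Layouts for Arbitrary Weights}
\label{sec:general}

Set
\begin{equation}
m\defeq16w,\qquad
B\defeq2^{\ceil{\lg(6m)}},\qquad
R\defeq B^3,\qquad
C\defeq\ceil{2w/\lg R}.
\end{equation}
Then $\lg R=O(\log w)$, and the total weight satisfies
$S<2^{2w}\le R^C=2^{O(w)}$.

\subsection{Reduction to Few Items}
\label{sec:reduce}

The \emph{magnitude} of a positive integer $a$ is $\kappa=\floor{\lg a}$. We
divide the positive integers into \emph{classes}, with at most eight classes
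of each magnitude. The class of $a$ is computable in $O(1)$ time.
\begin{itemize}
\item Each $a<16$ is a class by itself. A roster alone gives a fast layout for
items of equal weight.
\item For $a\ge16$, the class is determined by $\kappa$ and
$c\defeq\floor{a/2^{\kappa-2}}\in\{4,5,6,7\}$. With $v\defeq c\,2^{\kappa-4}$
we have $4v\le a<(c+1)2^{\kappa-2}\le5v$. So Proposition~\ref{prop:similar}
applies to the class, with $\delta=v$.
\end{itemize}

Group the items of positive weight by class. This gives at most $m$ groups,
with totals below $2^{2w}$. Regard these groups as items, and group those of
positive weight by class once more. Number the second-round classes by
$i\in[m]$ so that class $i$ has magnitude $\floor{i/8}$, and let $A_i$ be its
total weight. Unused numbers have $A_i=0$.

One original update changes at most four of the $A_i$. By
Observation~\ref{obs:closure}, it remains to give a fast layout for
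$A_0,\dots,A_{m-1}$.

The second round controls the size of each $A_i$. A second-round class of
magnitude $\kappa$ has at most $m\le R$ members, each of weight in
$[2^\kappa,2^{\kappa+1})$. Define its \emph{level} as
$\lambda_i\defeq\floor{\kappa/\lg R}$. Then
\begin{equation}
A_i=0\qquad\text{or}\qquad R^{\lambda_i}\le A_i<R^{\lambda_i+2},
\label{eq:graded}
\end{equation}
and each level consists of at most $8\lg R$ consecutive indices.

\subsection{The Low Digits}
\label{sec:low}

We will cut all the $A_i$ at a threshold $R^k$ slightly below the largest one.
A single update can move this threshold arbitrarily far. We therefore maintain
a layout of the low parts for every $k$ at once, at the price of some padding.
Define
\begin{equation}
P_k\defeq(3B^2+B)\sum_{c<3k}B^c
=\frac{3B+1}{B-1}\,B\,(R^k-1)\le4BR^k .
\label{eq:padding}
\end{equation}

\begin{proposition}
\label{prop:low}
There is a structure of $O(w)$ words that represents, for every
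$k\in\{0,\dots,C\}$, a layout for the $m$ weights
\[
(A_i\bmod R^k)+P_k\qquad(i\in[m]).
\]
Changing one $A_i$ takes $O(1)$ worst-case time. Given $k$, so do read-only
$\Rank$ and $\Unrank$ queries in the $k$-th layout.
\end{proposition}

\begin{proof}
Let $y_{i,0},\dots,y_{i,3C-1}$ be the base-$B$ digits of $A_i$, least
significant first. For $e\in\{0,1,2\}$ put
\[
x_i^{(e)}\defeq\sum_{c<C}\bigl(y_{i,3c+e}+3B^2+B\bigr)R^c .
\]
This integer is obtained from $A_i$ by a shift, a mask, and the addition of a
constant. The coefficients in parentheses are below $R$, so they are its
base-$R$ digits, and
\[
\sum_{e=0}^2B^e\bigl(x_i^{(e)}\bmod R^k\bigr)=(A_i\bmod R^k)+P_k .
\]
By scaling and sums, it suffices to fix $e$, write $x_i=x_i^{(e)}$, and
represent layouts for the weights $x_i\bmod R^k$. Let $x_{i,c}$ be digit $c$
of $x_i$ in base $R$, and call $(x_{i,c})_{i\in[m]}$ \emph{column} $c$.

\emph{Maintaining all columns.}
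Every column satisfies \eqref{eq:range} with $v=B^2$ and $\delta=B$. Consider
one copy of the structure of Section~\ref{sec:similar} for each column,
without the table of Lemma~\ref{lem:search}(a). Initially all $m$ items are
inserted, including those with $A_i=0$. When $A_i$ changes, item $i$ is
deleted and reinserted in every copy.

In Algorithm~\ref{alg:journal} and in the rebuilding steps, the weights affect
only the lengths of the appended slots. All $C$ copies therefore have the same
roster, pointers, pairs, and waiting list, and they promote their journals at
the same times. We store these data once. For each $\sigma$, we store the $C$
boundaries $s_\sigma$ as the base-$R$ digits of one $O(w)$-bit integer. They
fit, because Lemma~\ref{lem:rebuild} gives $\ell\le3m$ and so
\[
s_\ell\le3m(B^2+B)<6mB^2\le R .
\]
Let $I\defeq\sum_{c<C}R^c$. The tail lengths of item $i$ in all columns are
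the digits of $x_i-uI$. Their complements to $u$ are the digits of $2uI-x_i$.
Thus one integer addition appends a slot in all copies, and an update takes
$O(1)$ time.

A query in column $c$ extracts digit $c$ from the $O(1)$ boundaries that it
reads. Lemma~\ref{lem:search}(b) applies because $\ell\delta\le3mB\le v$. So
each column has a layout with $O(1)$-time queries.

\emph{Combining the first $k$ columns.}
Let $x$ be an integer whose lowest $k$ base-$R$ digits are nonzero. The set
$[x\bmod R^k]$ is partitioned into the \emph{bands}
\[
J_c(x)\defeq[\,x\bmod R^c,\ x\bmod R^{c+1}\,)\qquad(c\in[k]).
\]
The length of $J_c(x)$ is $R^c$ times digit $c$ of $x$. If $z\in J_c(x)$, then
$z<R^{c+1}$, and $z\ge R^{c-1}$ when $c\ge1$. Hence $c$ is $h$ or $h+1$, where
$h=\floor{\log_R\max\{z,1\}}$. So the band containing $z$ can be found in
$O(1)$ time.

Maintain $X\defeq\sum_i x_i$. Each column total is positive and less than
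$4mB^2<R$, so digit $c$ of $X$ is the total of column $c$. The layout of
column $c$, scaled by $R^c$ and translated, is thus a bijection from
$\{(i,j):j\in J_c(x_i)\}$ onto $J_c(X)$. The union of these bijections over
$c\in[k]$ is a layout for the weights $x_i\bmod R^k$. $\Rank$ finds the band
of the offset in $x_i$, and $\Unrank$ finds the band of the address in $X$.
Each then makes one query in that column.
\end{proof}

\subsection{The High Digits and the Full Layout}

\begin{proof}[Proof of Theorem~\ref{thm:layout}]
For each $k\in[C]$, maintain a layout for the weights $\floor{A_i/R^k}$ of the
items with level $k-1$, $k$, or $k+1$. There are $O(\log w)$ such items, and
by \eqref{eq:graded} these weights are below $R^3$. Since $\log^2w=O(w)$,
Proposition~\ref{prop:packed} applies. Each item belongs to at most three of
these structures. We also maintain the structure of
Proposition~\ref{prop:low}, and an $m$-bit mask of the nonzero $A_i$. An
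update therefore takes $O(1)$ time.

We now define the layout, assuming $S>0$. Let $t$ be the largest level of an
item with $A_i>0$, which is read from the leading bit of the mask. Put
\[
k\defeq\max\{0,t-1\},\qquad
A_i^{\lo}\defeq A_i\bmod R^k,\qquad
A_i^{\hi}\defeq A_i-A_i^{\lo},
\]
and let $S^{\lo}$ and $S^{\hi}$ be the totals of the low and high parts. By
\eqref{eq:graded}, $A_i^{\hi}>0$ implies $k-1\le\lambda_i\le t\le k+1$. So the
$k$-th packed structure, scaled by $R^k$, gives a layout $\Rank^{\hi}$ for all
the high parts. It also gives $S^{\hi}$, and hence $S^{\lo}=S-S^{\hi}$.
Proposition~\ref{prop:low} gives a layout $\Rank^{\lo}$ for the weights
$A_i^{\lo}+P_k$, with address range $[S^{\lo}+mP_k]$.

The high parts are large enough to fill all the padding:
\begin{equation}
mP_k\le S^{\hi}.
\label{eq:enough}
\end{equation}
This is clear for $k=0$, where $P_0=0$. Otherwise $t=k+1$ and some item has
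$A_i\ge R^{k+1}$. Since $R^{k+1}$ is a multiple of $R^k$, that item has
$A_i^{\hi}\ge R^{k+1}$. By \eqref{eq:padding}, $mP_k\le4mBR^k\le R^{k+1}$.

For an offset $j\ge A_i^{\lo}$ of item $i$, let
$h\defeq\Rank^{\hi}(i,j-A_i^{\lo})$. If $h<mP_k$, write $h=i'P_k+j'$ with
$i'\in[m]$ and $j'\in[P_k]$. Define
\begin{equation}
\Rank(i,j)\defeq
\begin{cases}
\Rank^{\lo}(i,j) & \text{if } j<A_i^{\lo},\\
\Rank^{\lo}(i',A_{i'}^{\lo}+j') & \text{if } j\ge A_i^{\lo}\text{ and }h<mP_k,\\
S^{\lo}+h & \text{if } j\ge A_i^{\lo}\text{ and }h\ge mP_k.
\end{cases}
\label{eq:final}
\end{equation}
The value $h$ runs through $[S^{\hi}]$ exactly once. By \eqref{eq:enough}, the
first two cases together use every argument of $\Rank^{\lo}$ exactly once, so
they cover $[S^{\lo}+mP_k]$ bijectively. The third case covers the remaining
addresses below $S$ bijectively. Hence \eqref{eq:final} is a layout for
$(A_i)$.

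To invert it at $z\ge S^{\lo}+mP_k$, set $h=z-S^{\lo}$. For smaller $z$,
compute $(i',j'')=\Unrank^{\lo}(z)$. If $j''<A_{i'}^{\lo}$, this is the
answer. If not, set $h=i'P_k+j''-A_{i'}^{\lo}$. In both cases that define $h$,
compute $(i,j)=\Unrank^{\hi}(h)$ and return $(i,A_i^{\lo}+j)$.

Both directions are read-only and take $O(1)$ time. With the reduction of
Section~\ref{sec:reduce}, we have a fast layout for the original weights.
Appendix~\ref{app:memory} gives the memory management and the bounds on space
and initialization.
\end{proof}

\section{Dynamic Random Sampling}
\label{sec:sampling}

When $\alpha_i$ receives a positive value with oracle $\phi_i$, set
\begin{equation}
b_i\defeq2^w\phi_i(w)-1,\qquad a_i\defeq b_i+2,
\qquad\text{so that}\qquad b_i<2^w\alpha_i<a_i .
\label{eq:round}
\end{equation}
For a zero weight set $a_i=b_i=0$. Since $a_i\le2^{2w}+1$, we have
$S\le2^{3w+1}$. We maintain a layout for $(a_i)$ by Theorem~\ref{thm:layout},
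simulating words of $3w$ bits.

The first $b_i$ offsets of item $i$ are always accepted. The last two are
accepted with probability $\gamma_i\defeq(2^w\alpha_i-b_i)/2\in(0,1)$. To flip
this coin, we compare $\gamma_i$ with a fresh uniform $U\in[0,1]$. In round
$k=1,2,\dots$ we draw bit $k$ of $U$ and query $\phi_i(w+k)$. This confines
each of the two numbers to an interval of length $2^{-k}$, and we stop when
the intervals are disjoint. Continuing past round $k$ requires
$|U-\gamma_i|\le2^{1-k}$. So the comparison uses $O(1)$ flips and
$w^{O(1)}$ time in expectation.

\begin{algorithm}[ht]
\caption{Dynamic sampling with randomness recycling.}
\label{alg:sample}
\begin{algorithmic}[1]
\Require Layout for $(a_i)$ with total $S>0$; persistent state $(Z,M)$, initially $(0,1)$
\Procedure{Sample}{}
\Loop
\State $k\gets4w+1-\floor{\lg M}$
\State $Z\gets2^kZ+(\text{integer formed by $k$ fresh flips})$; \ $M\gets2^kM$ \label{line:refill}
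\State $q\gets\floor{M/S}$
\If{$Z<qS$}
  \State $(i,j)\gets\Unrank(Z\bmod S)$
  \If{$j<b_i$}
    \State $(Z,M)\gets(\floor{Z/S}\,b_i+j,\ qb_i)$; \ \Return $i$ \label{line:regular}
  \ElsIf{a fresh coin of bias $\gamma_i$ shows heads}
    \State $(Z,M)\gets(0,1)$; \ \Return $i$
  \EndIf
\EndIf
\State $(Z,M)\gets(0,1)$
\EndLoop
\EndProcedure
\end{algorithmic}
\end{algorithm}

A \emph{trial} is one pass through the loop of Algorithm~\ref{alg:sample}. It
is \emph{regular} if it ends at line~\ref{line:regular}. Because
$qb_i\le qS\le M$, we always have $M<2^{4w+2}$, and thus $k\ge0$. After
line~\ref{line:refill} we have $M\ge2^{4w+1}\ge2^wS$.

The \emph{transcript} consists of the outside randomness, the requests and
outputs so far, and the record of which trials were regular. It determines
$M$. It also determines the layout, because queries are read-only.

\begin{proposition}
\label{prop:exact}
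At the start of each trial, $Z$ is uniform on $[M]$ conditioned on the
transcript. Conditioned on the transcript before a call to $\Sample$, the
output equals $i$ with probability $p(i)\defeq\alpha_i/\sum_{i'}\alpha_{i'}$.
\end{proposition}

\begin{proof}
The first claim holds for the state $(0,1)$, and line~\ref{line:refill}
preserves it. Conditioned further on $Z<qS$, the pair
$(\floor{Z/S},Z\bmod S)$ is uniform on $[q]\times[S]$. Since $\Unrank$ is a
bijection, conditioning on a regular trial with output $i$ makes
$(\floor{Z/S},j)$ uniform on $[q]\times[b_i]$. So line~\ref{line:regular}
preserves the claim. Every other trial resets the state. New requests are
functions of the transcript and reveal nothing more.

Consequently, a trial returns an item $i$ of positive weight with probability
$(q/M)(b_i+2\gamma_i)=(q/M)2^w\alpha_i$, where $M$ is the value after
line~\ref{line:refill}. This is proportional to $\alpha_i$. By
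\eqref{eq:pi} below, each trial returns with probability at least $1/2$, so
the call terminates almost surely and its output has law $p$.
\end{proof}

\subsection{Analysis of Entropy Loss and Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Let $\eta\defeq2^{-w}$. Given the transcript, a trial is regular with output
$i$ with probability $\pi_i\defeq qb_i/M$. We have $1-\eta\le qS/M\le1$. Since
positive weights are at least $1$, \eqref{eq:round} gives
\[
(1-2\eta)2^w\alpha_i\le b_i\le2^w\alpha_i\le a_i\le(1+2\eta)2^w\alpha_i .
\]
Writing $\pi_i=(qS/M)(b_i/S)$, we obtain
\begin{equation}
(1-5\eta)\,p(i)\le\pi_i\le p(i).
\label{eq:pi}
\end{equation}
So each trial is regular with probability at least $1-5\eta>1/2$. A regular
trial takes a fixed number of steps and makes no oracle call. The expected
time of a call is therefore $O(1)+\eta\,w^{O(1)}=O(1)$. The bounds on updates
and space follow from Theorem~\ref{thm:layout}.

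For the entropy loss, let $M_t$ be the value of $M$ after the $t$-th call,
with $M_0=1$ and $T_0=0$, and put
\[
D_t\defeq(T_t-T_{t-1})+\lg M_{t-1}-\lg M_t .
\]
Condition on the transcript before this call. Its first trial draws
$\lg M-\lg M_{t-1}$ flips at line~\ref{line:refill}, where $M$ is the refilled
value. If that trial is regular with output $i$, then
$D_t=\lg(M/(qb_i))=\lg(1/\pi_i)$.

If the trial is not regular, $D_t$ is at most $4w+2$ plus the number of later
flips in the call. That number has conditional expectation $O(w)$, since each
trial uses $O(w)$ flips in expectation and the number of trials has a
geometric tail. Using \eqref{eq:pi},
\begin{equation}
\E[D_t\mid\text{transcript}]
\le\sum_{i:\,p_t(i)>0} p_t(i)\lg\frac1{(1-5\eta)\,p_t(i)}+5\eta\cdot O(w)
\le H(p_t)+O(w\eta).
\end{equation}
Finally, $T_n=\lg M_n+\sum_{t\le n}D_t$ and $\lg M_n<4w+2$. Taking
expectations gives $L_n\le4w+2+O(wn2^{-w})$.
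\end{proof}

\section{Adaptive Entropy Coding}

The decoder is a sampler for integer weights that reads the codeword in place
of coin flips. The encoder uses $\Rank$ to find flips that make this sampler
output the message.

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
Both parties apply the updates of the model to the structure of
Theorem~\ref{thm:layout}. At symbol $t$, let $\Rank_t$ be the layout, let
$S_t<2^{2w}$ be the total weight, and let $f_t\ge1$ be the weight of $x_t$.
Thus $p_t(x_t)=f_t/S_t$. Starting from $M_0=1$, define
\[
k_t\defeq3w-\floor{\lg M_{t-1}},\qquad
M_t'\defeq2^{k_t}M_{t-1},\qquad
q_t\defeq\floor{M_t'/S_t},\qquad
M_t\defeq q_tf_t .
\]
By induction, $k_t\ge0$, $2^{3w}\le M_t'<2^{3w+1}$, and $1\le M_t\le M_t'$.

\emph{Encoding.}
The first pass computes these numbers. It also records the previous content of
every memory word that an update overwrites, so that each update can be undone
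in $O(1)$ time. The second pass starts from $Z_n=0$ and, for $t=n,\dots,1$,
restores $\Rank_t$ and computes
\begin{equation}
Z_t'\defeq\floor{Z_t/f_t}\,S_t+\Rank_t(x_t,Z_t\bmod f_t),\qquad
Z_{t-1}\defeq\floor{Z_t'/2^{k_t}},\qquad
\beta_t\defeq Z_t'\bmod2^{k_t}.
\end{equation}
If $Z_t<M_t$, then $Z_t'<q_tS_t\le M_t'$, and so $Z_{t-1}<M_{t-1}$. Hence all
these numbers have $O(w)$ bits, and $Z_0=0$. The codeword is
$\beta_1\cdots\beta_n$, with $\beta_t$ written in $k_t$ bits.

\emph{Decoding.}
Suppose the decoder knows $x_1,\dots,x_{t-1}$ and $(Z_{t-1},M_{t-1})$. It
applies the updates of the model to obtain $\Rank_t$ and $S_t$, computes
$k_t$, and reads $\beta_t$. It then recovers
\[
Z_t'=2^{k_t}Z_{t-1}+\beta_t,\qquad
(x_t,j)=\Unrank_t(Z_t'\bmod S_t),\qquad
Z_t=\floor{Z_t'/S_t}\,f_t+j,
\]
and $M_t$, all in $O(1)$ time. The decoder reads exactly the codeword, so the
code is prefix-free.

\emph{Length.}
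We have $q_tS_t\ge M_t'-S_t\ge(1-2^{-w})M_t'$. Therefore
\[
\sum_{t=1}^nk_t
=\lg M_n+\sum_{t=1}^n\lg\frac{M_t'}{q_tf_t}
\le3w+1+\sum_{t=1}^n\lg\frac{S_t}{f_t}+n\lg\frac1{1-2^{-w}} .
\]
The last term is at most $2n2^{-w}\le2$.
\end{proof}

\appendix

\section{Packed Prefix Sums: Proof of Proposition~\ref{prop:packed}}
\label{app:packed}

Let $f\defeq b+\ceil{\lg m}+1$, and let $Q_i\defeq a_0+\dots+a_i<2^{f-1}$,
with $Q_{-1}=0$. Store the $O(w)$-bit integers
\[
Q\defeq\sum_{i<m}Q_i2^{fi},\qquad I\defeq\sum_{i<m}2^{fi}.
\]
Changing $a_i$ by $\Delta$ changes $Q$ by $\Delta\cdot(I-(I\bmod2^{fi}))$. We
use the layout $\Rank(i,j)=Q_{i-1}+j$, which reads one $f$-bit field of $Q$.

For an address $z$, field $i$ of $(z+2^{f-1})I-Q$ equals
$z+2^{f-1}-Q_i\in(0,2^f)$. Its top bit is set exactly when $Q_i\le z$. The
indices with this property form an initial segment. After masking the top
bits, the leading bit of the result (or its absence) identifies the least $i$
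with $Q_i>z$. Then $\Unrank(z)=(i,z-Q_{i-1})$. \qed

\section{Memory Management}
\label{app:memory}

The per-item records of the first round of grouping occupy a fixed array of
$O(N)$ words. That round also uses $O(w)$ variable-length arrays. By
Lemma~\ref{lem:rebuild}, each has length $O(N)$ and their total length is
$O(N+w)$. An array changes length only by gaining or losing its last entry, or
by being discarded.

Store these arrays in pages of $\ceil{\sqrt N}$ entries, taken from a common
free list. Each array has a fixed directory of $O(\sqrt N)$ page pointers and
at most one partly filled page. Its pages are also linked together, so a
discarded array returns to the free list in one splice. Entries are always
written before they are read, so pages and directories need no clearing. Every
array operation thus takes $O(1)$ worst-case time, and the space is
$O(N+w\sqrt N)=O(N+w^2)$.

The second round has $O(w)$ arrays of length $O(w)$, which we allocate in
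advance. The structures for the low and high digits use $O(w)$ words.
Initialization builds the free list, the empty structures, and the constants,
and performs the $m$ insertions of Proposition~\ref{prop:low}. It then sets
the $N$ initial weights by updates. This takes $O(N+w^2)$ time.

\end{document}
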